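# A short proof of the uniqueness of relative minimal models of symplectic 4-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Zhang proved that a symplectic 4-manifold has a unique minimal model relative to any symplectic surface with a component of positive genus. Their relative Kodaira dimension rests on this theorem. We prove it by blowing down an exceptional sphere and blowing up a point of the surface in its place. The proof has no cases, and uses neither Seiberg–Witten theory nor any classification of symplectic 4-manifolds.

## 1. Introduction

Let $(M,\omega)$ be a closed connected symplectic 4-manifold with canonical class $K$. Symplectic surfaces are closed, embedded, oriented by $\omega$, and possibly disconnected. We use the same letter for a surface, its homology class and the Poincaré dual class.

An *exceptional sphere* is a symplectic sphere of square $-1$. Let $\mathcal E_\omega\subset H_2(M;\mathbb Z)$ be the set of classes of exceptional spheres. For a symplectic surface $F$ without sphere components, put
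$$\mathcal E^F=\{E\in\mathcal E_\omega : E\cdot F=0\}.$$
Following [LZ], call $F$ *maximal* if $\mathcal E^F=\emptyset$.

A *relative minimal model* of $(M,\omega,F)$ is obtained by choosing a maximal pairwise orthogonal subset of $\mathcal E^F$, representing it by disjoint exceptional spheres in $M\setminus F$, and blowing them down. For a general surface, the definition first discards the sphere components. So we lose nothing by assuming that there are none.

**Theorem 1** (Li–Zhang [LZ, Theorem 3.21]). *Let $F\subset(M,\omega)$ be a nonempty symplectic surface without sphere components. Then $(M,\omega,F)$ has a unique relative minimal model. More precisely:*

(a) *Distinct classes in $\mathcal E^F$ are orthogonal.*

(b) *The set $\mathcal E^F$ is finite and is represented by disjoint exceptional spheres in $M\setminus F$. Blowing them down makes $F$ maximal. Any two such systems of spheres are related by a Hamiltonian isotopy supported in $M\setminus F$.*

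Part (a) says that there is only one choice of classes to blow down, and it is what the proof in [LZ] establishes. Part (b) is a routine consequence, which we also prove.

### Previous proofs

The only proof of the general statement that I know is the original one; see also the survey [Li]. It has three cases.

1. If $M$ is not rational or ruled, it quotes the theorem that all exceptional classes are orthogonal, which goes back to McDuff [M2].
2. If $M$ is irrationally ruled, it uses the list of all exceptional classes.
3. If $M$ is rational, it uses the inequalities $(K+F)^2\ge0$ and $(K+F)\cdot[\omega]\ge0$ for maximal surfaces, followed by the light cone lemma. These inequalities are obtained by a further case analysis, or by Seiberg–Witten wall crossing [LZ, 3.14–3.18].

Li and Zhang also give a short argument when $b^+(M)=1$ and some component of $F$ has nonnegative square.

### What is new

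We replace all three cases by one observation:

> If $E\in\mathcal E^F$, then after a deformation of $\omega$ the class $F-E$ is represented by a symplectic surface diffeomorphic to $F$.

Exceptional classes survive deformation. They pair nonnegatively with such a surface, and distinct ones pair nonnegatively with each other. So any other class $E'\in\mathcal E^F$ satisfies
$$0\le E'\cdot(F-E)=-E'\cdot E\le 0 .$$

Sections 2 and 3 give the details, using only textbook facts about blow-ups and holomorphic spheres. Section 4 is not needed for Theorem 1. It gives a brief derivation of the accompanying results of [LZ] on the relative Kodaira dimension.

## 2. Standard tools

### Blowing up and down

We use the usual construction [MS1, §7.1], [W, Ch. 3]. Blowing down an exceptional sphere $S\subset M$ gives a symplectic manifold $(N,\sigma)$, an open Darboux ball $B\subset N$ with centre $p$, and a map $\pi:M\to N$. This map identifies $M$ with the complex blow-up of $N$ at $p$, taken with respect to the standard complex structure on $B$, and $S=\pi^{-1}(p)$. Moreover,

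$(*)$ $\omega$ is Kähler on $\pi^{-1}(B)$ and equals $\pi^*\sigma$ outside a compact subset of $\pi^{-1}(B)$.

The set $\pi^{-1}(B)$ can be taken inside any given neighbourhood of $S$. Up to a symplectomorphism that is the identity outside that neighbourhood, $(N,\sigma)$ depends only on $S$.

For any smaller concentric ball $B'\subset B$, a sufficiently small symplectic blow-up gives a symplectic form $\omega'$ on the same manifold $M$ that satisfies $(*)$ with $B'$ in place of $B$. Both $\omega$ and $\omega'$ are Kähler on $\pi^{-1}(B)$, and they agree elsewhere. Hence $(1-t)\omega+t\omega'$ is a path of symplectic forms.

### Holomorphic spheres

All almost complex structures are compatible with the relevant symplectic form. We use Gromov compactness and the following facts; see [MS2, Chs. 2, 3, 5] and [W, Ch. 2].

* **Transversality.** Prescribe $J$ on a closed set $Z$ and choose it generically elsewhere. Then every simple $J$-sphere not contained in $Z$ is regular. The analogous statement holds for generic paths $J_t$ between such structures. For such a path, the pairs consisting of $t$ and an unparametrized simple $J_t$-sphere in class $A$, not contained in $Z$, form a manifold of dimension $2c_1(A)-1$.
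* **Positivity of intersections.** Distinct simple $J$-curves have nonnegative intersection number. It is zero only if they are disjoint.
* **Adjunction.** A connected simple $J$-curve $C$ satisfies $C^2+K\cdot C\ge-2$, with equality exactly when it is an embedded sphere.
* **Automatic transversality.** An embedded $J$-sphere of square $-1$ is regular.

The next lemma is well known; compare [M1, Lemma 3.1], [LZ, Claim 3.8] and [MO, Theorem 1.2.7(iii)]. We include its proof.

**Lemma 2.** *Let $\omega_t$, $0\le t\le1$, be a path of symplectic forms on $M$. Let $G$ be an $\omega_1$-symplectic surface without sphere components, possibly empty. Then there is an $\omega_1$-compatible $J$ for which $G$ is holomorphic and every class in $\mathcal E_{\omega_0}$ is represented by an embedded $J$-sphere.*

*Consequently $\mathcal E_{\omega_0}=\mathcal E_{\omega_1}$. Each class $E$ in this set satisfies $E\cdot G\ge0$, and $E\cdot E'\ge0$ for every other class $E'$ in it.*

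*Proof.* Choose $J_1=J$ preserving $TG$ and generic off $G$. A holomorphic map from a sphere to a surface of positive genus is constant. So no simple $J_1$-sphere lies in $G$, and all are regular.

Let $S$ be an $\omega_0$-exceptional sphere, in class $E$. Choose $J_0$ preserving $TS$ and generic off $S$. All simple $J_0$-spheres are regular, including $S$ by automatic transversality. Join $J_0$ to $J_1$ by a generic path of $\omega_t$-compatible structures.

By the dimension formula, every nonconstant $J_t$-sphere has $c_1\ge1$. Since $c_1(E)=1$, every genus zero stable map in class $E$ is a single simple sphere, and it is embedded by adjunction. The set of $t$ for which such a sphere exists contains $0$. It is closed by Gromov compactness and open by automatic transversality. Hence it contains $1$.

The last assertions follow by reversing the path and by positivity of intersections. ∎

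## 3. Proof of Theorem 1

**Proof of (a).** Let $E,E'\in\mathcal E^F$ be distinct. Apply Lemma 2 to the constant path and the surface $F$. It shows that $E\cdot E'\ge0$. Since $E\cdot F=0$, it also gives an exceptional sphere $S$ in class $E$ disjoint from $F$. Blow down $S$ away from $F$, obtaining $\pi:M\to N$ and $p\in B\subset N$ as in Section 2.

Pick a point of $\pi(F)$ and a Darboux chart centred there in which $\pi(F)$ is the plane $\{z_2=0\}$. In a connected symplectic manifold, any two germs of Darboux charts are related by a Hamiltonian diffeomorphism. (Match the centres, and then match the derivatives using the connectedness of $\mathrm{Sp}(4,\mathbb R)$. Join the remaining transition germ $h$ to the identity by $h(tz)/t$, and cut off the generating Hamiltonians.)

Thus a Hamiltonian isotopy of $N$ moves $\pi(F)$ to a symplectic surface $F'$ that coincides with $\{z_2=0\}$ in a small concentric ball $B'\subset B$.

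Let $\omega'$ be a blow-up form on $M$ satisfying $(*)$ for $B'$, and let $G\subset M$ be the proper transform of $F'$. It is an embedded surface diffeomorphic to $F$. It is $\omega'$-symplectic, because it is a complex curve over $B'$ and $\omega'=\pi^*\sigma$ elsewhere. In homology, $\pi_*G=\pi_*F$ and $G\cdot E=1$. Since $\ker\pi_*=\mathbb ZE$, this gives
$$G=F-E.$$
Now apply Lemma 2 to the path $(1-t)\omega+t\omega'$ and the surface $G$:
$$0\le E'\cdot G=-E\cdot E'.$$
Hence $E\cdot E'=0$. ∎

**Proof of (b).** Orthogonal classes of square $-1$ are linearly independent, so $\mathcal E^F=\{E_1,\dots,E_k\}$ is finite. By positivity of intersections, the representatives given by Lemma 2 are disjoint from each other and from $F$.

Suppose their blow-down contains an exceptional sphere with zero intersection number with $F$. Perturb it to miss the $k$ centres. It then lifts to an exceptional sphere for a sufficiently small blow-up form on $M$. By Lemma 2 its class lies in $\mathcal E^F$. But that class is orthogonal to every $E_i$, a contradiction. So $F$ becomes maximal.

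Finally, take two systems of spheres as in (b). Choose $J_0$ making $F$ and the first system holomorphic, and $J_1$ making $F$ and the second system holomorphic. Take them equal along $F$ and otherwise generic, and join them by a generic path that is fixed along $F$.

No simple sphere lies in $F$, so the proof of Lemma 2 gives an embedded $J_t$-sphere $S_i^t$ in class $E_i$ for every $t$. It is unique because $E_i^2<0$, and it varies smoothly because it is regular. For each $t$, these spheres are disjoint from each other and from $F$.

Their areas are constant in $t$. By Moser's argument and the symplectic neighbourhood theorem, the isotopy therefore extends to a symplectic isotopy of tubular neighbourhoods. These are simply connected, so the extension is Hamiltonian and can be cut off away from $F$. Its time-one map induces a symplectomorphism between the two blow-downs that is the identity near $F$. ∎

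**Remark.** The proof shows why spheres must be discarded. In $\mathbb{CP}^2\#2\overline{\mathbb{CP}}{}^2$, let $F$ be a symplectic sphere in class $H-E_1$. The exceptional classes $E=E_2$ and $E'=H-E_1-E_2$ are orthogonal to $F$, but $E\cdot E'=1$. Here the proper transform has class $F-E=E'$, so it pairs negatively with $E'$.

## 4. Complement: the relative Kodaira dimension

Let $F$ be nonempty, maximal and without sphere components, and put $L=K+F$. Li and Zhang define
$$\kappa^s(M,\omega,F)=\begin{cases}-\infty& \text{if } L\cdot[\omega]<0\text{ or }L^2<0,\\ 0& \text{if } L\cdot[\omega]=0\text{ and }L^2=0,\\ 1& \text{if } L\cdot[\omega]>0\text{ and }L^2=0,\\ 2& \text{if } L\cdot[\omega]>0\text{ and }L^2>0.\end{cases}$$
For a non-maximal surface one first passes to the model given by Theorem 1. The absolute dimension $\kappa^s(M,\omega)$ is given by the same table, applied to the canonical class of a minimal model.

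**Theorem 3** ([LZ, Theorems 3.23, 3.25, 3.26, 3.28]). *For $F$ as above:*

(a) *The table covers all possibilities.*

(b) $\kappa^s(M,\omega,F)\ge\kappa^s(M,\omega)$.

(c) *$\kappa^s(M,\omega,F)=-\infty$ exactly when $M$ is an $S^2$-bundle over a surface of positive genus and $F$ is a section.*

(d) *$\kappa^s(M,\omega,F)=0$ exactly when $\kappa^s(M,\omega)=-\infty$ and $F=-K$.*

Here, as in [LZ], we do use Seiberg–Witten theory. Fix $J$ from Lemma 2, with $G=F$. Call a class *effective* if it is a sum, possibly empty and with repetitions allowed, of classes of connected simple $J$-curves. "Rational or ruled" includes blow-ups. On an irrationally ruled manifold, $T$ denotes the fibre class. We quote four results.

1. If $b^+>1$, then $K$ is effective [T].
2. $\kappa^s(M,\omega)=-\infty$ exactly when $M$ is rational or ruled [Liu].
3. Let $M$ be rational or ruled and let $A^2-K\cdot A\ge0$. In the irrational case, assume also that $A\cdot T\ne-1$. Then $A$ or $K-A$ is effective. This is the wall crossing formula [LL] combined with [T].
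4. A minimal irrationally ruled manifold is smoothly fibred by $J$-spheres in class $T$ [M1].

We also use the light cone lemma of linear algebra. When $b^+=1$, any two classes in the cone $\{a: a^2\ge0,\ a\cdot[\omega]\ge0\}$ pair nonnegatively.

The argument streamlines that of [LZ]. Case 1 below is a homological version of their Proposition 3.12, and the use of wall crossing in Case 2 comes from their Lemma 3.15. The last step of Case 2 is classical for algebraic surfaces.

*Proof.* For (a) we must exclude the combination $L\cdot[\omega]=0$, $L^2>0$. If $b^+=1$, then $[\omega]^\perp$ is negative definite. If $b^+>1$, then $L\cdot[\omega]>0$ by (1). This proves (a).

For the rest, note that $L\cdot G=2g(G)-2\ge0$ for each component $G$ of $F$. Also $L\cdot E=F\cdot E-1\ge0$ for each $E\in\mathcal E_\omega$, by Lemma 2 and maximality.

*Case 1: $M$ is not rational or ruled.* Write $K=K_0+\sum E_i$, where $K_0$ is pulled back from a minimal model. By (2), $K_0^2\ge0$ and $K_0\cdot[\omega]\ge0$. Hence $L\cdot[\omega]>0$.

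We claim that $K_0\cdot G\ge0$ for each component $G$ of $F$. Put $c_i=G\cdot E_i\ge0$ and $P=G+\sum c_iE_i$. Then $P\cdot E_i=0$, so $K_0\cdot G=K_0\cdot P=K\cdot P$. Moreover,
$$P^2+K\cdot P=2g(G)-2+\sum c_i(c_i-1)\ge0.$$
This proves the claim if $P^2\le0$. Suppose $P^2>0$. If $b^+=1$, the light cone lemma gives $K_0\cdot P\ge0$. If $b^+>1$, note that $P\cdot G=P^2>0$ and $P\cdot E_i=0$, so $P$ pairs nonnegatively with every $J$-curve. Then (1) gives $K\cdot P\ge0$.

It follows that
$$L^2=K_0^2+K_0\cdot F+\sum L\cdot E_i+L\cdot F\ \ge\ K_0^2.$$
Thus $\kappa^s(M,\omega,F)\ge\max\{1,\kappa^s(M,\omega)\}$.

*Case 2: $M$ is rational, or irrationally ruled with $F\cdot T\ne1$.* We have $L^2-K\cdot L=L\cdot F\ge0$, and $K-L=-F$ has negative area. By (3), $L$ is effective. So $L\cdot[\omega]\ge0$, with equality exactly when $L=0$.

Suppose $L^2<0$. Then some curve $C$ in an effective decomposition of $L$ has $L\cdot C<0$. Positivity of intersections forces $C^2<0$. The curve $C$ is not a component of $F$, so $F\cdot C\ge0$ and $K\cdot C<0$. By adjunction, $C$ is an exceptional sphere, which contradicts $L\cdot C<0$.

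Thus $\kappa^s(M,\omega,F)\ge0$, with equality exactly when $F=-K$.

*Case 3: $M$ is irrationally ruled and $F\cdot T=1$.* Then $L\cdot T=-1$, so the light cone lemma gives $\kappa^s(M,\omega,F)=-\infty$. The manifold $M$ is minimal, since otherwise $T$ would be a sum of two exceptional classes and we would have $F\cdot T\ge2$. By positivity of intersections, $F$ meets each fibre in (4) once and transversely, so it is a section.

Conversely, a symplectic section of an $S^2$-bundle over a surface of positive genus has $F\cdot T=1$, so it falls under Case 3. Together with (2), the three cases prove (b), (c) and (d). ∎
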